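\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}

\title[From running maxima to large deviations]{From running maxima to large
deviations for the invariant measures of two-class particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gabrielli's large deviation principle (LDP), with its
explicit rate functional, for the invariant measures of the $2$-class totally
asymmetric simple exclusion process (TASEP) and the $2$-class
Hammersley-Aldous-Diaconis (HAD) process on a torus. We write the distribution
function of the second class particles as a running maximum. Skorokhod's lemma
then gives the constraints of the variational problem, and one chain of
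inequalities solves it. The argument also covers profiles whose coincidence set
is not a union of intervals.
\end{abstract}

\maketitle

\section{Introduction}

Long range correlations in the stationary state of a particle system can make
the large deviations of the density non local. Explicit rate functionals are
known for only a few models. A basic example is the boundary driven exclusion
process, treated with matrix products in \cite{DLS}. In the totally asymmetric
case that result has since been derived by contraction from a larger system, by
Bryc and Zatitskii \cite{BZ} and, in a special regime, by Gabrielli and
Iacovissi \cite{GI}.

For the $2$-class TASEP and HAD process on a torus the LDP is due to Gabrielli
\cite[Theorems 8.2 and 8.5]{G}, and we know of no other proof. His starting
point is a theorem of Angel \cite{A} and of Ferrari and Martin \cite{FM1,FM2}:
the invariant measure is the image of two independent uniform configurations
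under a \emph{collapsing operator}. He extends the operator to measures, applies
the contraction principle, and solves the resulting variational problem by
concave envelopes.

In this paper we keep that outline and replace the arguments that carry it out.
In \cite{G} one follows the first class mass. This leads to a study of the set
where its flux is positive, a decomposition of the collapsed measure, and
several case analyses on endpoints of intervals, in all nine lemmas (3.1--3.3,
5.2--5.6 and 8.1). The minimizer is then located by compactness, strict
convexity and two perturbation arguments.

We follow the \emph{second} class mass, whose distribution function is a running
maximum. Positivity, ordering and continuity of the operator can be read off
from this formula. One short lemma then both identifies the operator on
particles and describes its preimages on densities. Finally, we compare the
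concave envelope directly with every competitor, so that no existence argument
is needed. We use no lemma of \cite{G}. The external inputs are the same as
there, namely the theorem of Angel, Ferrari and Martin and textbook large
deviation theory. Working with the support of the second class mass also
corrects a point in the formulation of \cite{G}, as explained after Theorem
\ref{main}.

The tools are classical, and our contribution is only the shorter proof. The
interpretation of second class particles as unused services of a queue, hence as
record times of a walk, is from \cite{FM1,FM2}. Lemma \ref{sko} is a periodic
form of Skorokhod's lemma \cite{Sk}, and contraction through the reflection map
is standard in queueing theory \cite{GOW}. Lemma \ref{env} is an extremal
property familiar from isotonic regression \cite{BB} and from the level function
of Halperin and Lorentz (see \cite{Si}). We prove it by the method of Hardy,
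Littlewood and P\'olya \cite{HLP}, testing with the functions $(x-c)_+$.

Sections \ref{models} and \ref{particles} recall the processes and their
invariant measures. In section \ref{measures} we collapse measures, and in
section \ref{empirical} we check that this extends the operation on particles.
Section \ref{uniform} lists the standard large deviation results that we quote.
The main result, Theorem \ref{main}, is proved in section \ref{two} for both
processes at once. Section \ref{many} records the variational LDP for any number
of classes.

\section{Multiclass models}\label{models}

Let $\Lambda:=\mathbb R/\mathbb Z$. A configuration is a finite subset of
$\Lambda$. A state of a $k$-class process is a chain of configurations
$\eta_1\subseteq\dots\subseteq\eta_k$, where $\eta_i$ is the set of particles of
class at most $i$.

\subsection{TASEP}
Configurations are subsets of $\Lambda_N:=\{0,\frac1N,\dots,\frac{N-1}N\}$. Each
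site $x$ has an independent Poisson clock of rate one. When it rings, $x$ is
replaced by $x-\frac1N$ in every $\eta_i$ that contains $x$ but not $x-\frac1N$.

\subsection{HAD process}
Marks appear at rate one, at independent uniform positions in $\Lambda$. When a
mark appears at $u$, in every $\eta_i$ the closest particle to the left of $u$
moves to $u$.

\section{Collapsing particles and invariant measures}\label{particles}

Let $A$ and $B$ be configurations with $|A|\leq|B|$. Take the points $x\in A$
one at a time, and assign to $x$ the first point $y(x)$ of $B$, at or to the
right of $x$, that has not yet been assigned. Put
$$
C_B[A]:=\{y(x):x\in A\}\subseteq B .
$$
This set is the same for every ordering of $A$, as \eqref{commute} will confirm.
Define $\mathbb C_k(A_1,\dots,A_k):=(\eta_1,\dots,\eta_k)$ by
\begin{equation}\label{Ck}
\eta_k:=A_k,\qquad
\eta_j:=C_{A_k}\big[\cdots C_{A_{j+1}}[A_j]\cdots\big]\quad(j<k).
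\end{equation}
In particular $\mathbb C_2(A,B)=(C_B[A],B)$.

A \emph{uniform configuration of size $M$} is a uniformly chosen $M$-subset of
$\Lambda_N$ for the TASEP, and a set of $M$ independent uniform points of
$\Lambda$ for the HAD process.

\begin{Th}[Angel; Ferrari and Martin]\label{AFM}
Let $A_1,\dots,A_k$ be independent uniform configurations of sizes
$M_1\leq\dots\leq M_k$. For either process, the law of
$\mathbb C_k(A_1,\dots,A_k)$ is the unique invariant measure on the states with
$|\eta_i|=M_i$ for all $i$.
\end{Th}

For the TASEP see \cite{A} (when $k=2$) and \cite[Theorem 2.2]{FM1}. For the HAD
process see Theorems 1 and 2 of \cite{FM2} and the paragraph there on the
process in a cycle.

\section{Collapsing measures}\label{measures}

Let $\mathcal M$ be the space of finite positive measures on $\Lambda$ with the
weak topology. We write $|\mu|$ for the mass of $\mu$, and $\mu\preceq\nu$ if
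$\nu-\mu\in\mathcal M$. Sets, functions and measures on $\Lambda$ are identified
with their periodic lifts to $\mathbb R$. The distribution function
$F_\mu:\mathbb R\to\mathbb R$ is defined by $F_\mu(0)=0$ and
$F_\mu(t)-F_\mu(s)=\mu(s,t]$ for $s<t$.

Given $\alpha,\beta\in\mathcal M$ with $|\alpha|<|\beta|$, set
\begin{equation}\label{max}
X:=F_\beta-F_\alpha,\qquad
X^*(t):=\sup_{s\leq t}X(s)=\sup_{t-1\leq s\leq t}X(s).
\end{equation}
The two suprema agree because $X(t+1)=X(t)+|\beta|-|\alpha|$, and $X^*$ inherits
this relation. For $s<r\leq t$ we have $X(r)\leq X(s)+\beta(s,t]$, so
$$
0\leq X^*(t)-X^*(s)\leq\beta(s,t].
$$
Thus $X^*$ is nondecreasing and right continuous, and
$\sigma(s,t]:=X^*(t)-X^*(s)$ defines a measure $\sigma\in\mathcal M$ with
$\sigma\preceq\beta$ and $|\sigma|=|\beta|-|\alpha|$. When $|\alpha|\geq|\beta|$
we put $\sigma:=0$.

\begin{Def}
The collapse of $\alpha$ on $\beta$ is $C_\beta[\alpha]:=\beta-\sigma$. The
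operator $\mathbb C_k:\mathcal M^k\to\mathcal M^k$ is defined from it as in
\eqref{Ck}.
\end{Def}

These maps are Borel, since in \eqref{max} it suffices to take $s$ rational or
equal to $t$. By construction,
\begin{equation}\label{order}
0\preceq C_\beta[\alpha]\preceq\beta,\qquad
\big|C_\beta[\alpha]\big|=\min\{|\alpha|,|\beta|\}.
\end{equation}

\begin{Le}\label{cont}
The map $(\alpha,\beta)\mapsto C_\beta[\alpha]$ on $\mathcal M^2$ is continuous
at every pair of measures without atoms.
\end{Le}

\begin{proof}
Let $(\alpha_n,\beta_n)$ converge to such a pair $(\alpha,\beta)$. We show that
$\sigma_n\to\sigma$. If $|\alpha|\geq|\beta|$, then
$|\sigma_n|=(|\beta_n|-|\alpha_n|)_+\to0$. Suppose $|\alpha|<|\beta|$. The
monotone functions $F_{\alpha_n},F_{\beta_n}$ converge pointwise to the
continuous functions $F_\alpha,F_\beta$, hence uniformly on bounded intervals.
By \eqref{max}, $X_n^*\to X^*$ pointwise. So $\sigma_n(s,t]\to\sigma(s,t]$ for
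all $s<t$, which implies weak convergence.
\end{proof}

\begin{Le}\label{sko}
Let $\alpha,\beta,\rho\in\mathcal M$ with $|\alpha|<|\beta|$ and
$\rho\preceq\beta$, and let $K$ be the support of $\beta-\rho$. Suppose that
there is a function $J$ on $\Lambda$ such that
\begin{equation}\label{flux}
J\geq0,\qquad J=0\ \text{ on }K,\qquad
J(t)-J(s)=(\alpha-\rho)(s,t]\ \text{ for all }s<t.
\end{equation}
Then $\rho=C_\beta[\alpha]$. The converse holds if $\alpha$ and $\beta$ have no
atoms.
\end{Le}

\begin{proof}
Since $J$ is periodic, $|\rho|=|\alpha|<|\beta|$, so $K\neq\emptyset$. The
function $Y:=X+J$ has increments $(\beta-\rho)(s,t]$. It is nondecreasing and
lies above $X$, so $Y\geq X^*$. Given $t$, let $s$ be the last point of $K$ in
$(-\infty,t]$. Then $Y(t)=Y(s)=X(s)\leq X^*(t)$. Hence $Y=X^*$, and so
$\beta-\rho=\sigma$.

For the converse take $J:=X^*-X$, which is periodic and nonnegative and has the
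required increments. If $J(t)>0$, continuity of $X$ gives $\delta>0$ with
$\max_{[t-\delta,t+\delta]}X<X^*(t)$. Then $X^*$ is constant on
$[t-\delta,t+\delta]$, so $t\notin K$.
\end{proof}

The function $X^*-X$ is the flux used in \cite{G}, so our operator is the one
considered there.

\section{Empirical measures}\label{empirical}

For both processes put $\pi_N(A):=\frac1N\sum_{x\in A}\delta_x$. If
$|A|\leq|B|$, then
\begin{equation}\label{commute}
\pi_N\big(C_B[A]\big)=C_{\pi_N(B)}\big[\pi_N(A)\big].
\end{equation}
Indeed, for $|A|=|B|$ both sides equal $\pi_N(B)$. For $|A|<|B|$ apply Lemma
\ref{sko} with
$$
J:=\frac1N\sum_{x\in A}\chi_{[x,y(x))},
$$
where $\chi$ denotes an indicator function and the arc is empty if $y(x)=x$.
Each indicator jumps up at $x$ and down at $y(x)$, so $J$ has the required
increments. A point of $K=B\setminus C_B[A]$ is available at every step of the
procedure. It therefore lies in none of the arcs, and $J=0$ on $K$.

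\section{Large deviations for uniform configurations}\label{uniform}

To treat the two processes together, set
$$
\begin{array}{lll}
D:=[0,1], & h_m(x):=x\log\frac xm+(1-x)\log\frac{1-x}{1-m} & \text{for the TASEP,}\\[4pt]
D:=[0,\infty), & h_m(x):=x\log\frac xm & \text{for the HAD process,}
\end{array}
$$
with $0\log0=0$ and $h_1(1)=0$. For $m\in D\setminus\{0\}$, let $\mathcal D_m$
be the set of measures of mass $m$ that have a density with values in $D$. Such
a measure and its density share one symbol. Put
$$
I_m(\rho):=\int_\Lambda h_m(\rho(u))\,du\quad\text{if }\rho\in\mathcal D_m,
\qquad I_m(\rho):=+\infty\quad\text{otherwise.}
$$

Let $L_n$ be the empirical probability measure of a uniform configuration of
size $n$. Write $\lambda$ for Lebesgue measure and $H$ for relative entropy. For
independent points, Sanov's theorem \cite[section 6.2]{DZ} says that $L_n$
satisfies an LDP with speed $n$ and good rate $H(\nu|\lambda)$. For a sample
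without replacement from $\Lambda_N$ with $n/N\to m\in(0,1)$, the same holds
with the good rate
$$
H(\nu|\lambda)+\tfrac{1-m}{m}\,
H\big(\tfrac{\lambda-m\nu}{1-m}\,\big|\,\lambda\big),
$$
taken to be infinite unless $m\nu\preceq\lambda$ \cite[section 7.2]{DZ}. When
$n$ is the integer part $[Nm]$, the measures $\pi_N$ and $mL_n$ differ by at
most $1/N$ in total variation. Substituting $\nu=\rho/m$ and changing the speed
to $N$ gives the following statement. (For the TASEP with $m=1$ it is trivial,
as the configuration is deterministic.)

\begin{Pro}\label{one}
If $A$ is a uniform configuration of size $[Nm]$, then $\pi_N(A)$ satisfies an
LDP on $\mathcal M$ with speed $N$ and good rate functional $I_m$.
\end{Pro}

We also use two general facts about LDPs with good rates on Polish spaces
\cite[section 4.2.1]{DZ}. Independent sequences satisfy a joint LDP whose rate
is the sum of their rates. And if $Z_N$ has good rate $I$, and $T$ is a Borel
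map continuous at each point where $I<\infty$, then $T(Z_N)$ satisfies an LDP
with good rate $y\mapsto\inf\{I(z):T(z)=y\}$. This is the contraction principle
\cite[Theorem 4.2.1 and Remark (c)]{DZ}.

\section{LDP for 2-class processes}\label{two}

Let $\mathcal U=[a,b]$, let $\rho:\mathcal U\to D$ be integrable, and put
$F(t):=\int_a^t\rho$. The \emph{concave envelope} $\widehat F$ is the infimum of
the affine functions lying above $F$ on $\mathcal U$. These include the constant
$F(b)$, a function $\varepsilon+L_\varepsilon(t-a)$ for each $\varepsilon>0$,
and, when $\rho\leq1$, the function $t-a$. Hence at both endpoints $\widehat F$
is continuous and equal to $F$. Being concave, it is then absolutely continuous,
with a nonincreasing derivative that takes values in $D$. We denote this
derivative by $\rho^{\mathcal U}$.

\begin{Le}\label{env}
Let $m$ be an interior point of $D$, and let $\psi:\mathcal U\to D$ be
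integrable with
\begin{equation}\label{dom}
\int_a^t\psi\geq\int_a^t\rho\quad\text{for all }t\in[a,b],
\quad\text{with equality at }t=b.
\end{equation}
Then $\int_a^bh_m(\rho^{\mathcal U})\leq\int_a^bh_m(\psi)$.
\end{Le}

\begin{proof}
For every real $c$,
\begin{align*}
\int_a^b(\rho^{\mathcal U}-c)_+
&=\max_{t\in\mathcal U}\big\{\widehat F(t)-c(t-a)\big\}
=\max_{t\in\mathcal U}\big\{F(t)-c(t-a)\big\}\\
&\leq\max_{t\in\mathcal U}\int_a^t(\psi-c)\leq\int_a^b(\psi-c)_+ .
\end{align*}
The first equality holds because $\rho^{\mathcal U}$ is nonincreasing, and the
second because $F$ and $\widehat F$ have the same affine majorants. Since
$\rho^{\mathcal U}$ and $\psi$ have equal integrals, it follows that also
$\int_a^b(c-\rho^{\mathcal U})_+\leq\int_a^b(c-\psi)_+$. Taylor's formula at $m$
reads
$$
h_m(x)=h_m'(m)(x-m)+\int_0^m(c-x)_+\,h_m''(c)\,dc
+\int_m^{\sup D}(x-c)_+\,h_m''(c)\,dc ,
$$
and it extends to the endpoints of $D$ by monotone convergence. Substitute
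$x=\rho^{\mathcal U}(u)$ and $x=\psi(u)$ and integrate in $u$. As $h_m''\geq0$,
Tonelli's theorem gives the claim.
\end{proof}

Fix $0<m_1<m_2$, with $m_2\leq1$ for the TASEP. Call $(\rho_1,\rho_2)$
\emph{admissible} if $\rho_1\in\mathcal D_{m_1}$, $\rho_2\in\mathcal D_{m_2}$
and $\rho_1\preceq\rho_2$. For such a pair let $K$ be the support of the second
class mass $\rho_2-\rho_1$. This closed set is nonempty and has no isolated
points. So the closures of the components of $\Lambda\setminus K$ are disjoint
closed intervals $\mathcal U_i$, at most countably many, with endpoints in $K$.
They are the maximal intervals on which $\rho_1=\rho_2$ a.e.

\begin{Th}\label{main}
Let $(\eta_1,\eta_2)$ have the invariant law of the $2$-class TASEP on
$\Lambda_N$, or of the $2$-class HAD process on $\Lambda$, with
$|\eta_1|=[Nm_1]$ and $|\eta_2|=[Nm_2]$. Then $(\pi_N(\eta_1),\pi_N(\eta_2))$
satisfies an LDP on $\mathcal M^2$ with speed $N$ and a good rate functional
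$S_2$. On admissible pairs
\begin{equation}\label{S2}
S_2(\rho_1,\rho_2)=\int_Kh_{m_1}(\rho_1)\,du
+\sum_i\int_{\mathcal U_i}h_{m_1}\big(\rho_1^{\mathcal U_i}\big)\,du
+\int_\Lambda h_{m_2}(\rho_2)\,du ,
\end{equation}
and $S_2=+\infty$ on all other pairs.
\end{Th}

\begin{proof}
By Theorem \ref{AFM} and \eqref{commute}, the pair has the law of
$\mathbb C_2(\pi_N(A_1),\pi_N(A_2))$ with $A_1,A_2$ independent and uniform.
Proposition \ref{one}, Lemma \ref{cont} and the contraction principle give an
LDP with the good rate
\begin{equation}\label{var}
S_2(\rho_1,\rho_2)=I_{m_2}(\rho_2)+
\inf\big\{I_{m_1}(\psi):\ \psi\in\mathcal D_{m_1},\ C_{\rho_2}[\psi]=\rho_1\big\},
\end{equation}
where $\inf\emptyset=+\infty$. By \eqref{order}, this is infinite unless
$(\rho_1,\rho_2)$ is admissible.

Fix an admissible pair and a point $t_0\in K$. For $\psi\in\mathcal D_{m_1}$,
the only function that can satisfy \eqref{flux} with
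$(\alpha,\beta,\rho)=(\psi,\rho_2,\rho_1)$ is the periodic function
$$
J(t):=\int_{t_0}^t(\psi-\rho_1).
$$
By Lemma \ref{sko}, $C_{\rho_2}[\psi]=\rho_1$ if and only if $J\geq0$ and $J=0$
on $K$. This in turn is equivalent to the two conditions
\begin{itemize}
\item[(a)] $\psi=\rho_1$ a.e.\ on $K$;
\item[(b)] on each $\mathcal U_i$, \eqref{dom} holds with $\rho=\rho_1$.
\end{itemize}
Indeed, (a) is necessary because the derivative of an absolutely continuous
function vanishes a.e.\ on its zero set, and (b) because the endpoints of
$\mathcal U_i$ lie in $K$. Conversely, assume (a) and (b). For $t\in K$, the
interval between $t_0$ and $t$ consists of a part of $K$ and of whole intervals
$\mathcal U_i$, so $J(t)=0$. Then (b) gives $J\geq0$ on each $\mathcal U_i$.

Let $\psi^*$ equal $\rho_1^{\mathcal U_i}$ in the interior of each
$\mathcal U_i$ and $\rho_1$ on $K$. It takes values in $D$, has mass $m_1$, and
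satisfies (a) and (b). So it competes in \eqref{var}. Every other competitor has
the same cost on $K$, by (a), and at least the same cost on each $\mathcal U_i$,
by (b) and Lemma \ref{env}. These costs can be summed because $h_{m_1}$ is
bounded below. The infimum is therefore $I_{m_1}(\psi^*)$, which is \eqref{S2}.
\end{proof}

When the rate is finite, $\psi^*$ is the only minimizer, since (a) and (b)
define a convex set and $h_{m_1}$ is strictly convex.

\medskip

Let us compare \eqref{S2} with the statement in \cite{G}. There the
$\mathcal U_i$ are introduced as disjoint closed intervals whose union agrees
a.e.\ with $\{\rho_1=\rho_2\}$, and the first integral is over the complement of
this union. The intervals must be understood to be maximal: subdividing one can
change the envelope, and maximality is used in the proof of
\cite[Lemma 8.1]{G}. Whenever such a family exists, our $\mathcal U_i$ form the
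maximal one, and the two formulas are identical.

However, such a family need not exist. Take $\rho_2\equiv m_2$ and
$\rho_1=m_2\chi_E$, with $E$ closed, nowhere dense and of Lebesgue measure
$m_1/m_2$. The coincidence set $E$ has positive measure, but it has full measure
in no interval. Theorem \ref{main} covers this case too: $K=\Lambda$, and the
sum in \eqref{S2} is empty.

\section{LDP for multiclass processes}\label{many}

The variational results \cite[Theorems 9.1 and 9.2]{G} follow in the same way.

\begin{Th}
Let $0<m_1\leq\dots\leq m_k$, with $m_k\leq1$ for the TASEP. Under the invariant
law of either $k$-class process with $|\eta_i|=[Nm_i]$, the vector
$(\pi_N(\eta_1),\dots,\pi_N(\eta_k))$ satisfies an LDP on $\mathcal M^k$ with
speed $N$ and good rate functional
$$
S_k(\rho_1,\dots,\rho_k)=\inf\Big\{\sum_{i=1}^kI_{m_i}(\psi_i):\
\mathbb C_k(\psi_1,\dots,\psi_k)=(\rho_1,\dots,\rho_k)\Big\}.
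$$
\end{Th}

\begin{proof}
By \eqref{order}, $C_\beta[\alpha]$ has no atoms if $\beta$ has none. Repeated
use of Lemma \ref{cont} therefore shows that $\mathbb C_k$ is continuous at
every $k$-tuple of measures without atoms. Now combine Theorem \ref{AFM},
identity \eqref{commute}, Proposition \ref{one} and the contraction principle.
\end{proof}

\end{document}
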